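\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\Top{\operatorname{\bf Top}}
\newcommand\cc{\mathcal C}
\newcommand\cf{\mathcal F}
\newcommand\ci{\mathcal I}
\newcommand\ck{\mathcal K}
\newcommand\cm{\mathcal M}


\begin{document}
\title{Coreflective categories of spaces closed under products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that the category of topological spaces has no non-trivial coreflective subcategory closed under products. We also identify the spaces obtainable from a convergent sequence by sums, quotients and finite products, and we determine when a locally presentable coreflective category containing the simplices can be closed under finite products.
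\end{abstract}

\maketitle

\section{Introduction}

We prove that a class of topological spaces which has a non-empty member and is closed under sums, quotients and products contains every space (Theorem \ref{th3.3}). The result can be stated in terms of the picture of $\Top$ given by L. Fajstrup and J. Rosick\'y \cite{FR}. Spaces are models of a theory of convergence, each set of test spaces generates a locally presentable coreflective subcategory, and a chain of such subcategories exhausts $\Top$. We show that a class closed under products contains every stage of such a chain. The test spaces representing convergence are closed subspaces of powers of discrete spaces, and the new step (Proposition \ref{prop3.2}) uses a product with a sequential fan to turn them into quotients. The same test spaces show exactly what finite products generate (Theorem \ref{th4.6}). They also tell us when a convenient category of the kind considered in \cite{FR} can keep the usual product topology (Theorem \ref{th5.1}). Under the continuum hypothesis, this happens if and only if there is an $\omega_1$-strongly compact cardinal.

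Whether a non-trivial coreflective subcategory of $\Top$ can be closed under products is an old question, which grew out of H. Herrlich's theory of coreflections \cite{H} (see \cite{HH1}). V. Kannan \cite{K} proved that such a subcategory cannot be reflective. A. Dow and S. Watson \cite{DW} studied the smallest class which contains the convergent sequence and is closed under sums, quotients and \emph{finite} products. They showed that this class is consistently all of $\Top$, that it is consistently smaller (given a measurable cardinal), and that the latter requires some large cardinal. So the answer was known to be consistently negative but, as far as we know, it has remained open in ZFC. The link between productivity and submeasures, and the use of pseudonorms to establish it, come from work of M. Hu\v sek with Herrlich and with B. Balcar \cite{Hu}, \cite{HH2}, \cite{BH}, which goes back to S. Mazur \cite{Ma}. We borrow that technique in \ref{th3.5} and \ref{prop4.4}. Our proofs do not depend on the results of these papers.

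\section{Generated spaces}

Given a class $\ci$ of spaces, a space is $\ci$-\textit{generated} if it has the final topology for the continuous maps into it from members of $\ci$. These spaces form a full subcategory $\Top_\ci$. By a \textit{coreflective class} we mean a class $\cc$ of spaces which has a non-empty member and is closed under sums and quotients. These are the full replete coreflective subcategories of $\Top$ with a non-empty object (see \cite{H}). Such a class contains the discrete spaces, is closed under retracts and colimits, and satisfies $\Top_\cc=\cc$. Its coreflector $R$ refines the topology of a space $X$ without changing the continuous maps into it from members of $\cc$. Products of spaces will always be formed in $\Top$.

Let $\kappa$ be an infinite cardinal. A space is $\kappa$-\textit{tight} if a subset is closed whenever it contains the closures of all its subsets of cardinality $\leq\kappa$. Equivalently, the space is generated by spaces of cardinality $\leq\kappa$, and one can take its own subspaces for these. The substantial half of the next result is \cite{FR}, 3.7. We include a direct argument.

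\begin{theo}\label{th2.1}
A coreflective class is locally presentable if and only if it equals $\Top_\ci$ for a set $\ci$. In this case there is $\kappa$ such that all its members are $\kappa$-tight.
\end{theo}
\begin{proof}
In a locally presentable category, all objects are colimits of objects from a fixed set. This gives necessity and the last claim.

Conversely, let $\ci$ be a set of spaces of cardinality $\leq\kappa$ containing the point. It is a strong generator of the cocomplete category $\Top_\ci$. By \cite{AR}, 1.20, it suffices to show that each $K\in\ci$ is $(2^\kappa)^+$-presentable there. Let $u_j:X_j\to X$ be a $(2^\kappa)^+$-directed colimit in $\Top_\ci$ with connecting maps $u_{jk}$. For $s\subseteq X_j$ put
$$
C=\bigcup_{k\geq j}u_k\bigl(\overline{u_{jk}(s)}\bigr).
$$
If $t\subseteq u_l^{-1}(C)$ and $|t|\leq\kappa$, then $u_{lk}(t)\subseteq\overline{u_{jk}(s)}$ for some $k\geq j,l$, and so $\overline t\subseteq u_l^{-1}(C)$. Since each $X_l$ is $\kappa$-tight, $C$ is closed. Hence $\overline{u_j(s)}\subseteq C$.

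A continuous map $K\to X$ lifts to a function $g:K\to X_j$. If $s\subseteq K$ and $x\in\overline s$, the inclusion just proved, applied to $g(s)$, gives $u_{jk}g(x)\in\overline{u_{jk}g(s)}$ for all large $k$. There are at most $2^\kappa$ pairs $(x,s)$, so some $u_{jk}g$ is continuous. Essential uniqueness of the lift is checked on underlying sets.
\end{proof}

We allow filters to be improper. Given a filter $W$ on a set $A$, a subset of $A$ is \textit{null} if its complement belongs to $W$, and \textit{positive} otherwise. The filter is \textit{free} if all finite sets are null.

\begin{defi}\label{def2.2}
The space $S(W)$ is $A\sqcup\{\infty\}$, where the points of $A$ are isolated and the neighbourhoods of $\infty$ are the sets $B\cup\{\infty\}$ with $B\in W$.
\end{defi}

Thus a continuous map $S(W)\to X$ is an $A$-indexed family in $X$ together with a limit of it along $W$. The cofinite filter on $\omega$ gives the convergent sequence $\omega+1$. For an infinite cardinal $\lambda$, let $\Top_\lambda$ be generated by the spaces $S(W)$, where $W$ is a proper free filter on a set of cardinality $\leq\lambda$ and has a base of cardinality $\leq\lambda$. By \ref{th2.1}, these classes form a chain of locally presentable categories, as in \cite{FR}, 3.8.

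\begin{lemma}\label{le2.3}
Every space of character $\leq\lambda$ belongs to $\Top_\lambda$. Hence $\Top$ is the union of the classes $\Top_\lambda$.
\end{lemma}
\begin{proof}
Let $C\subseteq X$ and $x\in\overline C\setminus C$. Choose a neighbourhood base $(U_i)_{i<\lambda}$ at $x$ and points $c_i\in U_i\cap C$. The sets
$$
\{(i,n)\mid U_i\subseteq U_j,\ n\geq m\}\qquad(j<\lambda,\ m<\omega)
$$
form a base of a proper free filter $W$ on $\lambda\times\omega$. The map $S(W)\to X$ given by $(i,n)\mapsto c_i$ and $\infty\mapsto x$ is continuous, and the preimage of $C$ is not closed.
\end{proof}

\section{Products}

The following fact is standard. It already settles our question for classes closed under all limits (cf.\ \cite{K}).

\begin{lemma}\label{le3.1}
Let $W$ be a free filter on $A$ with a base $\mathcal B$, and let $D$ be a discrete space containing $A\sqcup\{\infty\}$. Then $S(W)$ is homeomorphic to a closed subspace of $D^{\mathcal B}$.
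\end{lemma}
\begin{proof}
For $B\in\mathcal B$, let $e_B:S(W)\to D$ send $B\cup\{\infty\}$ to $\infty$ and fix the other points. This map is continuous. We have $e_B^{-1}(\infty)=B\cup\{\infty\}$, and $e_B^{-1}(a)=\{a\}$ for $a\in A\setminus B$. Since $W$ is free, $e=(e_B)_{B\in\mathcal B}$ is an embedding. Let $z$ lie in the closure of its image. If all coordinates of $z$ are $\infty$, then $z=e(\infty)$. Otherwise $z_B\neq\infty$ for some $B$, and the neighbourhood $\{z'\mid z'_B=z_B\}$ of $z$ contains just one point of the image. This point is $z$ because $D^{\mathcal B}$ is Hausdorff.
\end{proof}

The difficulty is that a coreflective class need not be closed under closed subspaces. We overcome it with a sequential fan. Fans were used by E. Michael \cite{Mi} to detect the failure of local compactness, and the next proof exploits the same behaviour of their products.

\begin{propo}\label{prop3.2}
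Let $\cc$ be a coreflective class which contains $\omega+1$ and is closed under finite products. Let $W$ be a proper free filter on $A$. If $S(W)$ is a closed subspace of some $P\in\cc$, then $S(W)\in\cc$.
\end{propo}
\begin{proof}
Put $Q=A\times\omega$ and let $\pi:Q\to A$ be the projection. We attach to $P$ a new sequence converging to each $a\in A$. More precisely, let $X=P\sqcup Q$, where $U\subseteq X$ is open if $U\cap P$ is open in $P$ and, for each $a\in U\cap A$, the set $U$ contains all but finitely many of the points $(a,n)$.

Let $\Sigma$ be the set of all sequences $\sigma=(\sigma_k)_{k<\omega}$ in $Q$ for which the points $\pi(\sigma_k)$ are pairwise distinct. Let $Y=\{*\}\sqcup(\Sigma\times\omega)$ be the fan over $\Sigma$. This means that the points $(\sigma,k)$ are isolated, and that a set containing $*$ is open if it omits only finitely many points of each spine $\{\sigma\}\times\omega$.

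The space $X$ is a quotient of a sum of $P$ and copies of $\omega+1$, and $Y$ is a quotient of a sum of copies of $\omega+1$. Hence $X\times Y\in\cc$. For $B\subseteq A$ put
$$
E_B=\{(\sigma_k,(\sigma,k))\mid\sigma\in\Sigma,\ k<\omega,\ \pi(\sigma_k)\in B\}\subseteq X\times Y .
$$
Each point of $E_A$ is both open and closed in $X\times Y$. We claim that $E_B$ is closed if and only if $B$ is null.

Let $B$ be null and let $(x,y)\notin E_B$. If $y\neq *$, the open set $X\times\{y\}$ contains at most one point of $E_B$. Deleting that point leaves a neighbourhood of $(x,y)$ disjoint from $E_B$.

Suppose that $y=*$. There is an open $U\ni x$ such that the set
$$
B_0=\pi(U\cap Q)\cap B
$$
has at most one element. For $x\in Q$, take $U=\{x\}$. For $x\in P$, there is an open neighbourhood $V$ of $x$ in $P$ with $|V\cap B|\leq1$. Indeed, this holds for $x\notin S(W)$ because $S(W)$ is closed, for $x\in A$ because $x$ is isolated in $S(W)$, and for $x=\infty$ because $B$ is null. We then take $U=V\cup\pi^{-1}(V\cap A)$. Now delete from $Y$ all $(\sigma,k)$ with $\pi(\sigma_k)\in B_0$. By the definition of $\Sigma$, each spine loses at most one point. So we are left with an open set $O\ni *$, and $U\times O$ is disjoint from $E_B$. Thus $E_B$ is closed.

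Let $B$ be positive and let $U\times O$ be an open neighbourhood of $(\infty,*)$. Then $U\cap A\in W$. Since $W$ is free, $U\cap B$ is infinite. Choose distinct points $a_k\in U\cap B$, $k<\omega$, and numbers $n_k$ with $(a_k,n_k)\in U$. The sequence $\sigma=((a_k,n_k))_{k<\omega}$ belongs to $\Sigma$, and $(\sigma,k)\in O$ for large $k$. Hence $U\times O$ meets $E_B$. Since $(\infty,*)\notin E_B$, this set is not closed. The claim is proved.

Define $q:X\times Y\to S(W)$ by sending $E_{\{a\}}$ to $a$ for each $a\in A$, and all remaining points to $\infty$. It is surjective because $A$ is infinite. For $B\subseteq A$, the set $q^{-1}(B)=E_B$ is always open, and it is closed exactly when $B$ is closed in $S(W)$. Every subset of $S(W)$ is such a set $B$ or the complement of one. So $q$ is a quotient map.
\end{proof}

\begin{theo}\label{th3.3}
Let $\lambda$ be an infinite cardinal. A coreflective class closed under products of at most $\lambda$ spaces contains $\Top_\lambda$. Consequently, the only coreflective class closed under all products is $\Top$.
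\end{theo}
\begin{proof}
The class contains $D^\lambda$ for each discrete $D$. In particular it contains the Cantor set $2^\omega$, and hence its quotient $\omega+1$. By \ref{le3.1} and \ref{prop3.2}, it contains the generators of $\Top_\lambda$. The second statement follows from \ref{le2.3}.
\end{proof}

\begin{rem}\label{re3.4}
If $P$ is zero-dimensional and Hausdorff, then so are the spaces $X$, $Y$ and $S(W)$ in \ref{prop3.2}. The proof therefore has a relative form. Let $\ck$ be any class containing the zero-dimensional Hausdorff spaces, for instance that of Hausdorff or of Tychonoff spaces. Suppose that $\cc\subseteq\ck$ contains the point and is closed under sums, products, and those quotients which lie in $\ck$. Then $\cc=\ck$.
\end{rem}

In fact, Cantor cubes are the only infinite products needed. A \textit{pseudonorm} on an abelian group is a function $p$ with values in $[0,\infty)$ such that $p(0)=0$, $p(-g)=p(g)$ and $p(g+h)\leq p(g)+p(h)$. For each neighbourhood $U$ of $0$ in a topological abelian group, there is a continuous pseudonorm $p\leq1$ with $\{p<1\}\subseteq U$ (see \cite{AT}, Section 3.3). No separation axiom is needed for this.

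\begin{theo}\label{th3.5}
Let $\lambda$ be an infinite cardinal. A coreflective class $\cc$ which contains $2^\lambda$ and is closed under finite products contains $\Top_\lambda$.
\end{theo}
\begin{proof}
Again $\omega+1\in\cc$. By \ref{le3.1} and \ref{prop3.2}, it suffices to show that $G=D^\lambda$ lies in $\cc$ for each discrete abelian group $D$. Since $RG\times RG\in\cc$, the coreflection $RG$ is a topological group. So it is enough to show that each continuous pseudonorm $p$ on $RG$ is continuous on $G$.

If $p$ is not, there is $\varepsilon>0$ such that for each finite $F\subseteq\lambda$ some $g\in G$ vanishes on $F$ and has $p(g)>\varepsilon$. Consider the map $2^\lambda\to G$ sending a subset $S$ of $\lambda$ to the element which equals $g$ on $S$ and $0$ elsewhere. It is continuous, hence continuous into $RG$. Finite subsets are dense in $2^\lambda$, so $g$ can be chosen with finite support. By induction we get elements $g_n$ with pairwise disjoint finite supports and $p(g_n)>\varepsilon$. They converge to $0$ in $G$, and thus in $RG$. This is a contradiction.
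\end{proof}

\section{Finite products}

We now find what remains of \ref{th3.3} when only finite products are allowed. In order to treat the convergent sequence and the interval together, we fix a coreflective class $\cc$ closed under finite products, and a space $T$, such that either
\begin{itemize}
\item $T$ is the discrete space $\{0,1\}$ and $\omega+1\in\cc$, or
\item $T=[0,1]$ and $T\in\cc$.
\end{itemize}

\begin{defi}\label{def4.1}
For a filter $W$ on $A$, the set $T(W)$ consists of a point $\infty$ and of copies $j_a:T\to T(W)$ of $T$, $a\in A$, which meet only in $j_a(0)=\infty$. A subset $O$ is open if each $j_a^{-1}(O)$ is open and, in case $\infty\in O$, we have $\{a\mid j_a(T)\subseteq O\}\in W$. We write $\cf$ for the class of filters $W$ with $T(W)\in\cc$.
\end{defi}

For $T=\{0,1\}$ we recover $S(W)$. For $T=[0,1]$ we get fans of arcs like those in \cite{B}. Given $\pi:A\to A'$, the \textit{image} of a filter $W$ on $A$ is $\{B\mid\pi^{-1}(B)\in W\}$. The \textit{preimage} of a filter on $A'$ is generated by the preimages of its members. The \textit{join} $W\vee W'$ is generated by $W\cup W'$, and $\langle K\rangle$ is the principal filter generated by $K$.

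\begin{lemma}\label{le4.2}
The class $\cf$ contains the cofinite filter on $\omega$. It is closed under images, arbitrary intersections, preimages and binary joins.
\end{lemma}
\begin{proof}
For the cofinite filter, $T(W)$ is either $\omega+1$ or a Hausdorff continuous image of $[0,1]$ (run along each arc and back in turn). In both cases it lies in $\cc$.

The space belonging to an image of $W$ has the final topology for the maps $j_a$ and the evident map from $T(W)$. The space $T(\bigcap_iW_i)$ has the final topology for the maps $j_a$ and the identity maps from the spaces $T(W_i)$. This settles images and intersections, including the empty intersection, which is the improper filter.

The preimage of $W$ under an inclusion gives a retract of $T(W)$: collapse the unused copies of $T$ to $\infty$. The preimage of $W$ under a surjection is the intersection of the images of $W$ under all sections. So $\cf$ is closed under preimages. It follows that $W\vee\langle K\rangle\in\cf$ for $W\in\cf$ and $K\subseteq A$, because this filter is an image of a preimage of $W$.

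Let $W,W'\in\cf$ be free filters on $A$. We show that the diagonal
$$
T(W\vee W')\to T(W)\times T(W'),
$$
which is clearly continuous, has a continuous retraction $r$. Put
$$
r(j_a(s),j_a(t))=j_a(\min(s,t)),
$$
and let $r$ be $\infty$ elsewhere. Continuity is clear at pairs with both coordinates different from $\infty$. All other pairs are sent to $\infty$. Let $O$ be an open neighbourhood of $\infty$ in $T(W\vee W')$. After shrinking it, we can assume that each $j_a^{-1}(O)$ is an initial segment of $T$. For $B\subseteq A$ put $O_B=O\cup\bigcup_{a\in B}j_a(T)$. There are $B\in W$ and $B'\in W'$ with $O_{B\cap B'}=O$. Then $O_B\times O_{B'}$ is a neighbourhood of $(\infty,\infty)$ which $r$ maps into $O$. For $s\neq0$, the set $j_a(T\setminus\{0\})\times O_{A\setminus\{a\}}$ is a neighbourhood of $(j_a(s),\infty)$, because $W'$ is free, and $r$ maps it into $O$ as well. The remaining case is symmetric. Hence $W\vee W'\in\cf$.

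Finally, let $W\in\cf$ be arbitrary and put $K=\bigcap W$. Then $W$ is the intersection of the free filter $W\vee\langle A\setminus K\rangle$ and the principal filter $\langle K\rangle=W\vee\langle K\rangle$, and both lie in $\cf$. The lattice of filters on $A$ is distributive. So any join of two members of $\cf$ is an intersection of four joins of the kinds already treated.
\end{proof}

In particular, each filter $W$ is contained in a smallest filter $W^*\in\cf$ on the same set. We bound $W^*$ by means of submeasures.

\begin{defi}\label{def4.3}
A \textit{submeasure} on a set $I$ is a monotone subadditive function $\mu:\mathcal P(I)\to[0,\infty)$ such that $\mu(S_n)\to0$ whenever $S_0\supseteq S_1\supseteq\dots$ has empty intersection. It is \textit{diffuse} if it vanishes on finite sets and $\mu(I)>0$.

For a filter $W$ on $A$, let $\widehat W$ consist of all subsets of $A$ containing a set of the form
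$$
\bigl\{a\in A\bigm|\mu\{i\in I\mid a\notin B_i\}<1\bigr\},
$$
where $\mu$ is a submeasure on some set $I$ and $B_i\in W$ for all $i\in I$.
\end{defi}

These are the Maharam submeasures on power sets. Clearly $W\subseteq\widehat W$. Since $\mu$ can be rescaled, the bound $1$ may be replaced by any positive number.

\begin{propo}\label{prop4.4}
$W^*\subseteq\widehat W$ for every filter $W$.
\end{propo}
\begin{proof}
Let $W$ be a filter on $A$, and list its members as $(B_i)_{i\in I}$. Consider $G=\mathcal P(I)$ as a group under symmetric difference. Let $N$ be the filter on $G$ generated by the subgroups $\{S\mid i\notin S\}$, $i\in I$. Define $e:A\to G$ by $e(a)=\{i\mid a\notin B_i\}$. The preimage of $N^*$ under $e$ lies in $\cf$ and contains $W$, so it contains $W^*$. It thus suffices to find, for each $U\in N^*$, a submeasure $\mu$ on $I$ with $\{\mu<1\}\subseteq U$.

Suppose that a sequence $(S_n)$ in $G$ is eventually in each member of $N$. Then the image of the cofinite filter under $n\mapsto S_n$ lies in $\cf$ and contains $N$. So it contains $N^*$, that is, the sequence is eventually in each member of $N^*$. In particular, each member of $N^*$ contains the zero element $\emptyset$.

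The product filter $N^*\times N^*$ on $G\times G$ is a join of two preimages of $N^*$, so it lies in $\cf$. Its image under addition lies in $\cf$ and contains $N$, hence it contains $N^*$. This means that for each $U\in N^*$ there is $V\in N^*$ with $V+V\subseteq U$. Since $-S=S$ in the abelian group $G$, it follows that $N^*$ is the neighbourhood filter of zero for a group topology.

Given $U\in N^*$, take a pseudonorm $p\leq 1$, continuous for this topology, with $\{p<1\}\subseteq U$. Put
$$
\mu(S)=\sup\{p(S')\mid S'\subseteq S\}.
$$
Then $\mu$ is monotone and $\{\mu<1\}\subseteq U$. It is subadditive because a subset of $S_1\cup S_2$ is the sum of a subset of $S_1$ and a subset of $S_2$. Let $(S_n)$ decrease to $\emptyset$. Any sequence of sets $S'_n\subseteq S_n$ is eventually in each member of $N$, so $p(S'_n)\to0$ by the second paragraph. Hence $\mu(S_n)\to0$.
\end{proof}

Let $\cm$ be the class of spaces $X$ with the following property: for each submeasure $\mu$ on a set $I$ and each family $(V_i)_{i\in I}$ of open subsets of $X$, the set
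\begin{equation}\label{eq1}
\bigl\{x\in X\bigm|\mu\{i\mid x\notin V_i\}<1\bigr\}
\end{equation}
is open.

\begin{lemma}\label{le4.5}
A space belongs to $\cm$ if and only if $\widehat{N_x}=N_x$ for the neighbourhood filter $N_x$ of each point $x$. The class $\cm$ is coreflective, contains all first countable spaces, and is closed under subspaces and countable products.
\end{lemma}
\begin{proof}
The condition on $N_x$ is clearly necessary. Assume it, let $x$ belong to the set \eqref{eq1}, and put $S=\{i\mid x\notin V_i\}$. The sets $V_i$ with $i\notin S$ are neighbourhoods of $x$. So $x$ has a neighbourhood whose points $x'$ satisfy
$$
\mu\{i\notin S\mid x'\notin V_i\}<1-\mu(S).
$$
By subadditivity, this neighbourhood is contained in \eqref{eq1}.

Forming the set \eqref{eq1} commutes with taking preimages. This gives closure under sums, quotients and subspaces.

Let $(U_n)$ be a decreasing neighbourhood base at $x$, and let $(V_i)_{i\in I}$ be neighbourhoods of $x$. Choose $m(i)$ with $U_{m(i)}\subseteq V_i$. There is $m$ with $\mu\{i\mid m(i)>m\}<1$, and then \eqref{eq1} contains $U_m$. So first countable spaces lie in $\cm$.

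Let $x\in\prod_{n<\omega}X_n$ with $X_n\in\cm$. It suffices to consider basic neighbourhoods $V_i=\prod_nV_{i,n}$ of $x$, where $V_{i,n}=X_n$ for $n\geq m(i)$. Choose $m\geq1$ with $\mu\{i\mid m(i)>m\}<1/2$. The points $x'$ satisfying
$$
\mu\{i\mid x'_n\notin V_{i,n}\}<\frac1{2m}\qquad\text{for all }n<m
$$
form a neighbourhood of $x$ contained in \eqref{eq1}.
\end{proof}

We can now describe the class studied in \cite{DW}.

\begin{theo}\label{th4.6}
$\cm$ is the smallest class of spaces which contains $\omega+1$ and is closed under sums, quotients and finite products.
\end{theo}
\begin{proof}
It is such a class by \ref{le4.5}. Let $\cc$ be another one, and take $T=\{0,1\}$. If $X\in\cm$ and $x\in X$, then $N_x^*\subseteq\widehat{N_x}=N_x$ by \ref{prop4.4} and \ref{le4.5}. Hence $S(N_x)\in\cc$. The space $X$ has the final topology for the maps $S(N_x)\to X$ which are the identity on $X$ and send $\infty$ to $x$. So $X\in\cc$.
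\end{proof}

\begin{coro}\label{cor4.7}
The following conditions are equivalent:
\begin{enumerate}
\item no set carries a diffuse submeasure;
\item every space can be obtained from $\omega+1$ by sums, quotients and finite products;
\item every locally path connected space can be obtained from $[0,1]$ by sums, quotients and finite products.
\end{enumerate}
\end{coro}
\begin{proof}
Let $\mu$ be a diffuse submeasure on $I$, scaled so that $\mu(I)=1$. Every neighbourhood of $\emptyset$ in $2^I$ contains a cofinite set, and cofinite sets have submeasure $1$. So $\{S\mid\mu(S)<1\}$ is not open, although it has the form \eqref{eq1}. Hence neither $2^I$ nor the locally path connected space $[0,1]^I$ lies in $\cm$. By \ref{le4.5}, both (2) and (3) fail.

Assume (1), and let $\mu$ be any submeasure on a set $I$. For each $\varepsilon>0$, only finitely many points have submeasure $>\varepsilon$. So the points of positive submeasure form a countable set, and its complement has submeasure $0$ by (1). Hence $\mu(I\setminus F)<1$ for some finite $F$. The set displayed in \ref{def4.3} then contains $\bigcap_{i\in F}B_i$. Thus $\widehat W=W$ for all filters $W$, and (2) follows from \ref{le4.5} and \ref{th4.6}.

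For (3), let $\cc$ be the class obtained from $T=[0,1]$. By \ref{prop4.4}, it contains every $T(W)$. Let $X$ be locally path connected and $x\in X$. Let $A$ be the set of paths starting at $x$. Let $W_x$ be the filter generated by the sets of those paths which lie in $U$, where $U\in N_x$. Evaluation is a continuous map $T(W_x)\to X$. A set containing $x$ whose preimage is open contains all paths from $x$ inside some $U\in N_x$, so it is a neighbourhood of $x$. Thus $X$ has the final topology for these maps, and $X\in\cc$.
\end{proof}

\begin{rem}\label{re4.8}
The sets of submeasure $0$ form a $\sigma$-complete ideal. This ideal is $\sigma$-saturated, because $\mu(S_n)\to0$ for each disjoint sequence $(S_n)$. By \cite{S}, a diffuse submeasure therefore yields an inner model with a measurable cardinal. Conversely, a measurable cardinal carries a diffuse two-valued measure. So the statement that the class of Dow and Watson differs from $\Top$ is equiconsistent with the existence of a measurable cardinal.
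\end{rem}

\section{Convenient categories}

The category of spaces generated by simplices is locally presentable, but its finite products are not always those of $\Top$. We ask whether some other choice of generators avoids this defect. Let $[A]^{\leq\kappa}$ denote the set of subsets of $A$ of cardinality $\leq\kappa$.

\begin{theo}\label{th5.1}
The following conditions are equivalent:
\begin{enumerate}
\item some locally presentable coreflective class contains $[0,1]$ and is closed under finite products;
\item $\cm$ is locally presentable;
\item there is an infinite cardinal $\kappa$ such that, for each set $A$, some submeasure $\mu$ on $[A]^{\leq\kappa}$ satisfies $\mu\{s\mid a\in s\}\geq1$ for all $a\in A$.
\end{enumerate}
\end{theo}
\begin{proof}
(2) implies (1) by \ref{le4.5}.

Let $\cc$ be as in (1) and take $T=[0,1]$. By \ref{th2.1}, there is $\kappa$ such that all members of $\cc$ are $\kappa$-tight. Given $A$, let $W$ consist of the complements of the members of $[A]^{\leq\kappa}$. For $B\subseteq A$, the set $\{j_a(1)\mid a\in B\}$ is closed in $T(W^*)$ exactly when $B$ is null for $W^*$. This is so whenever $|B|\leq\kappa$. Since $T(W^*)\in\cc$ is $\kappa$-tight, it is so for $B=A$ as well. Hence $\emptyset\in W^*$, and $\emptyset\in\widehat W$ by \ref{prop4.4}. This gives a submeasure $\nu$ on a set $I$ and sets $s_i\in[A]^{\leq\kappa}$ with $\nu\{i\mid a\in s_i\}\geq1$ for all $a\in A$. The image of $\nu$ under $i\mapsto s_i$ is the submeasure required in (3).

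Assume (3). Let $X\in\cm$, and let $A\subseteq X$ contain the closures of all members of $[A]^{\leq\kappa}$. Take $\mu$ as in (3). The set
$$
\bigl\{x\in X\bigm|\mu\{s\in[A]^{\leq\kappa}\mid x\in\overline s\}<1\bigr\}
$$
is open, contains $X\setminus A$, and is disjoint from $A$. So $A$ is closed. Thus $X$ is $\kappa$-tight, and it is generated by its subspaces of cardinality $\leq\kappa$. These lie in $\cm$ by \ref{le4.5}. Therefore $\cm=\Top_\ci$ for a set $\ci$, and (2) follows from \ref{th2.1}.
\end{proof}

A cardinal $\kappa$ is $\omega_1$-\textit{strongly compact} if, for each set $A$, there is a countably complete ultrafilter on the set of subsets of $A$ of cardinality $<\kappa$ which contains $\{s\mid a\in s\}$ for all $a\in A$ (see \cite{BM}). The relevance of these cardinals to the tightness of products was shown by T. Usuba \cite{U}.

\begin{coro}\label{cor5.2}
The conditions of \ref{th5.1} hold if there is an $\omega_1$-strongly compact cardinal, and they fail if no set carries a diffuse submeasure. Under the continuum hypothesis, they are equivalent to the existence of an $\omega_1$-strongly compact cardinal.
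\end{coro}
\begin{proof}
A countably complete ultrafilter is a two-valued submeasure, which gives the first claim. If there is no diffuse submeasure, then $\cm=\Top$, which is not locally presentable by \ref{th2.1}.

Assume the continuum hypothesis and \ref{th5.1}(3). Let $A$ be infinite and take $\mu$ as in (3). An \textit{atom} is a set of positive submeasure which is not a union of two disjoint such sets. By classical theorems of Ulam and Tarski (see \cite{J}, Chapter 10), the continuum hypothesis implies that each set outside a $\sigma$-complete $\sigma$-saturated ideal has a subset on which the ideal is prime. So, by \ref{re4.8}, each set of positive submeasure contains an atom. A maximal disjoint family of atoms is countable, and the complement of its union has submeasure $0$. Hence there are finitely many atoms $Z_1,\dots,Z_m$ such that the complement of their union has submeasure $<1$.

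Each $U_n=\{S\mid\mu(S\cap Z_n)>0\}$ is a countably complete ultrafilter on $[A]^{\leq\kappa}$. For each $a\in A$, the set $\{s\mid a\in s\}$ belongs to some $U_n$. One $n$ serves for all $a$ in a subset $A'\subseteq A$ with $|A'|=|A|$. The image of $U_n$ under $s\mapsto s\cap A'$ is an ultrafilter of the required kind for $A'$, and a bijection carries it to $A$. So $\kappa^+$ is $\omega_1$-strongly compact.
\end{proof}

The same obstruction appears in directed homotopy. Suppose that a locally presentable coreflective subcategory of the category of d-spaces (see \cite{FR}, 4.1) contains the directed interval and is closed under finite products. Its underlying spaces then form a coreflective class which is generated by a set, contains $[0,1]$ and is closed under finite products. So the conditions of \ref{th5.1} hold. Without the continuum hypothesis, we do not know the exact consistency strength of these conditions. By \ref{re4.8} and \ref{cor5.2}, it lies between a measurable cardinal and an $\omega_1$-strongly compact one.

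\end{document}
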